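\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cas}{\operatorname{Cas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}

\title{\bf Nonsingular Casoratian solutions\\ of the 2D Toda lattice equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

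\begin{abstract}
Necessary and sufficient conditions are found for a real Casoratian of any order to give a globally nonsingular solution of the 2D Toda lattice equation, when its entries are exponential polynomials or decay exponentially along the lattice. In the first class only totally nonnegative line solitons are nonsingular. The second class is governed by the nonreal zeros of polynomials, and it contains nonsingular solutions of every even order with infinitely many parameters.
\end{abstract}

\section{Introduction}

The Wronskian and Casoratian techniques turn solutions of linear systems into solutions of soliton equations \cite{FN,HOS}. Besides solitons, they produce rational solutions, positons and complexitons \cite{MM}. They do not say whether the determinant has real zeros, at which the resulting wave is singular.

For the KP equation, Kodama and Williams \cite{KW} showed that regularity of Wronskians with distinct real exponents is equivalent to total nonnegativity of the coefficient matrix. Totally nonnegative matrices also give regular line solitons of the 2D Toda lattice. These were analyzed in \cite{MB,BW} and recently in \cite{NHPR}, where nonnegativity is imposed as a sufficient condition. Cylindrical solutions involving Bessel functions go back to Nakamura \cite{Nak}, and rational solutions have been studied recently in \cite{Lump}.

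The 2D Toda lattice equation reads
\begin{equation}\label{toda}
\frac{\partial^2Q_n}{\partial s\partial x}=V_{n+1}-2V_n+V_{n-1},\qquad Q_n=\ln(1+V_n),
\end{equation}
with $n\in\Z$ and $x,s\in\R$. Let $\varepsilon,\delta=\pm1$, let $A(x)$ and $B(s)$ be continuous real $N\times N$ matrices, and let $\Phi=(\phi_1,\dots,\phi_N)^T$ be a real $C^1$ solution of
\begin{equation}\label{ma}
\Phi_x(n)=\varepsilon\Phi(n+\delta)+A(x)\Phi(n),\qquad
\Phi_s(n)=-\varepsilon\Phi(n-\delta)+B(s)\Phi(n).
\end{equation}
Ma \cite{Ma} proved that
\[
\tau_n=\Cas(\phi_1,\dots,\phi_N)=\det\big(\Phi(n),\dots,\Phi(n+N-1)\big)
\]
solves the bilinear form of \eqref{toda}. Away from the zeros of $\tau_n$ one has
\begin{equation}\label{V}
V_n=\frac{\partial^2}{\partial s\partial x}\ln|\tau_n|=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}-1 .
\end{equation}
We call the Casoratian \emph{nonsingular} if
\begin{equation}\label{ns}
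\tau_{n+1}\tau_{n-1}>0\quad\text{on }\Z\times\R^2 ,
\end{equation}
that is, if $\tau_n$ never vanishes and $Q_n$ is real.

Our aim is to sharpen Ma's formulation into an exact criterion for \eqref{ns}. We do this for all $N$, $A$ and $B$ in two classes of entries.
\begin{itemize}
\item If the entries are exponential polynomials in $n$, as in all the explicit Casoratians of \cite{Ma}, then the nonsingular solutions are exactly the totally nonnegative line solitons (Theorem \ref{finite}). Complex and repeated exponents are allowed, and no genericity is assumed.
\item If the entries decay exponentially in $n$, then \eqref{ns} holds exactly when they are nondegenerate and every polynomial annihilating them at one point has at least $N$ nonreal zeros (Theorem \ref{main}). This gives nonsingular solutions that are not limits of line solitons.
\end{itemize}
We are not aware of an earlier criterion for decaying entries.

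Section 2 proves the two criteria. Section 3 constructs a dense family of the nonsingular solutions with decaying entries, lists all those of order two, and superposes them with line solitons. Section 4 describes what remains open.

\section{A nonsingular Casoratian formulation}

We first remove the coefficient matrices by a gauge transformation. The commutation relation used here was observed in \cite{Ma}.

\begin{lemma}\label{gauge}
If \eqref{ns} holds, then $A(x)B(s)=B(s)A(x)$ for all $x,s$. Under this relation, the solutions of \eqref{ma} are exactly $\Phi=M_1(x)M_2(s)(f_1,\dots,f_N)^T$, where $M_1'=AM_1$, $M_2'=BM_2$, $M_1(0)=M_2(0)=I$, and each $f_i=f_i(n,u,v)$ solves
\begin{equation}\label{free}
f_u(n)=f(n+1),\qquad f_v(n)=f(n-1).
\end{equation}
Here $(u,v)=(\varepsilon x,-\varepsilon s)$ if $\delta=1$, and $(u,v)=(-\varepsilon s,\varepsilon x)$ if $\delta=-1$. Replacing the $\phi_i$ by the $f_i$ affects neither \eqref{V} nor \eqref{ns}.
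\end{lemma}

\begin{pf}
The equality $\Phi_{xs}=\Phi_{sx}$ gives $(AB-BA)\Phi(n)=0$, and the vectors $\Phi(n)$ span $\R^N$ under \eqref{ns}. If $A$ and $B$ commute, the iterated-integral series for $M_1$ shows that $B(s)$ commutes with $M_1(x)$. Substitution then turns \eqref{ma} into \eqref{free}. The two Casoratians differ by the positive factor $\det M_1(x)\det M_2(s)$.
\end{pf}

From now on $\tau_n=\Cas(f_1,\dots,f_N)$, where the $f_i$ form a basis of a real space $\F$ of solutions of \eqref{free}. We call $\F$ nonsingular if \eqref{ns} holds. Let $(Ef)(n)=f(n+1)$. The two classes are defined as follows.

The space $\F$ is of \emph{finite type} if $\chi(E)\F=0$ for a real polynomial $\chi$ with $\chi(0)\neq0$. Its elements are then combinations of the functions
\[
e_p=p^n\e^{pu+v/p}
\]
and their $p$-derivatives, where $p$ runs over the complex zeros of $\chi$. We write $\U$ for the space of all real solutions of \eqref{free} annihilated by $\chi(E)$. It has dimension $M=\deg\chi$.

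The space $\F$ is of \emph{decaying type} if, for some $\theta\in(0,1)$, we have $f_i=O(\theta^{|n|})$ locally uniformly in $(u,v)$. By \eqref{free}, the series $\sum_nf(n,u,v)k^{-n}$ then has the form $S(k)\e^{uk+v/k}$, so that
\begin{equation}\label{symbol}
f(n,u,v)=\big\langle S(k)\,k^n\e^{uk+v/k}\big\rangle .
\end{equation}
Here $\langle\cdot\rangle$ is the constant term of a Laurent series. The \emph{symbol} $S$ is holomorphic in $\theta<|k|<1/\theta$ and has real Laurent coefficients. Conversely, any finite-dimensional space of such symbols defines a space of decaying type.

For a Laurent polynomial $g(k)$ put
\[
T[g](u,v)=\det\big((g(E)f_i)(j-1,u,v)\big)_{i,j=1}^N,\qquad D(g)=T[g](0,0),
\]
so that $\tau_n=T[k^n]$. Where $\tau_n\ne0$, define
\begin{equation}\label{W}
(Wf)(n)=\frac{\Cas(f_1,\dots,f_N,f)}{\tau_n}=(w_n(E)f)(n).
\end{equation}
The polynomial $w_n$ is monic of degree $N$, and column operations give
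\begin{equation}\label{w}
w_n(z)=\frac{T[k^n(z-k)]}{\tau_n},\qquad w_n(0)=(-1)^N\frac{\tau_{n+1}}{\tau_n}.
\end{equation}
The next lemma is the usual Darboux covariance \cite{MS}.

\begin{lemma}\label{lax}
If $f$ solves \eqref{free}, then $\psi=Wf$ satisfies
\begin{align}
\psi_u(n)&=\psi(n+1)+b_n\psi(n), & b_n&=\partial_u\ln|w_n(0)|,\label{laxu}\\
\psi_v(n)&=a_n\psi(n-1), & a_n&=\tau_{n+1}\tau_{n-1}/\tau_n^2 ,\label{laxv}
\end{align}
where $\tau_n\tau_{n+1}\neq0$ and where $\tau_{n-1}\tau_n\ne0$, respectively.
\end{lemma}

\begin{pf}
The operator $W_u+WE-EW$ involves only $E^0,\dots,E^N$ and annihilates $\F$. At the site $n$ it is therefore a multiple of $W$, and its lowest coefficient shows that the factor is $b_n$. Likewise $W_v+WE^{-1}$ involves only $E^{-1},\dots,E^{N-1}$ and annihilates $\F$. It is a multiple of $E^{-1}W$, with factor $w_n(0)/w_{n-1}(0)=a_n$.
\end{pf}

The map $\F\mapsto(z-E)\F$ is a B\"acklund transformation of the Toda lattice \cite{OKMS}. Our key step is to show that it preserves nonsingularity. Condition \eqref{ns} makes a Green function of \eqref{laxu}--\eqref{laxv} nonnegative, and we send its source to infinity, as in Martin's construction of positive harmonic functions \cite{Martin}.

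\begin{lemma}\label{key}
Let $\F$ be nonsingular. Then $(z-E)\F$ is nonsingular of order $N$ in each of the following cases:
\begin{itemize}
\item[(a)] $\F$ is of decaying type and $z\in\R$;
\item[(b)] $\F$ is of finite type and $z>\max\{|p|:\chi(p)=0\}$.
\end{itemize}
\end{lemma}

\begin{pf}
The substitutions $f\mapsto f(-n,v,u)$ and $f\mapsto(-1)^nf(n,-u,-v)$ preserve \eqref{free}, \eqref{ns} and the decay. They turn $E$ into $E^{-1}$ and $-E$. Since $z=0$ is trivial, we may assume $z\ge1$ in case (a).

\medskip\noindent\emph{Step 1: a nonnegative solution.}
Given $(m,u_0,v_0)$, let $f\in\F$ be the element with $f(m+j,u_0,v_0)=\delta_{j,N-1}$ for $0\le j<N$. Define
\[
\Gamma(y)=\sum_{j\ge0}f(m+j,u_0,v_0)y^{-j},\qquad
\omega=\oint_{|y|=z}\Gamma(y)\,y^{n-m}\e^{(u-u_0)y+(v-v_0)/y}\frac{dy}{2\pi\ii y}.
\]
The function $\omega$ is a real solution of \eqref{free}. At $(u_0,v_0)$ it equals $f$ for $n\ge m$, and it vanishes for $n\le m+N-2$. By Taylor expansion, the first property persists on the line $v=v_0$, and the second on the line $u=u_0$. Hence $\psi=W\omega$ satisfies
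\[
\psi(n,u,v_0)=0\ \ (n\ge m),\qquad \psi(n,u_0,v)=0\ \ (n\le m-2),\qquad \psi(m-1,u_0,v_0)=1 .
\]
Downward induction in \eqref{laxu} gives $\psi(n,u,v_0)\ge0$ for all $n$ and $u\ge u_0$. Since $a_n>0$, upward induction in \eqref{laxv} gives $\psi(n,u_0,v)\ge0$ for all $n$ and $v\ge v_0$.

For fixed $n$, put $\psi_0=\psi(n)/|w_n(0)|$ and $\psi_1=\psi(n+1)$. Lemma \ref{lax} gives the closed system
\[
\psi_0=\psi_0|_{u=u_0}+\int_{u_0}^u\frac{\psi_1}{|w_n(0)|}\,du',\qquad
\psi_1=\psi_1|_{v=v_0}+\int_{v_0}^va_{n+1}|w_n(0)|\,\psi_0\,dv' .
\]
This Volterra system has nonnegative data and continuous positive kernels. Its Neumann series converges on every rectangle, and so
\begin{equation}\label{pos}
W\omega\ge0\qquad(n\in\Z,\ u\ge u_0,\ v\ge v_0).
\end{equation}

\medskip\noindent\emph{Step 2: moving the source.}
Fix $\kappa\in(-z,0)$ and $c\in\R$. For $m=1,2,\dots$ set
\[
L=\frac m{z+\kappa},\qquad u_0=c-L,\qquad v_0=Lz\kappa,\qquad \Theta_m(k)=k^m\e^{-Lk+Lz\kappa/k},
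\]
and write $\Gamma_m,\omega_m$ for the functions of Step 1. Both $u_0$ and $v_0$ tend to $-\infty$. The saddle points of $\Theta_m$ are $\kappa$ and $z$, and direct computation gives
\[
\frac{\Theta_m(\kappa\e^{\ii\alpha})}{\Theta_m(\kappa)}=K_L(\alpha),\qquad
\frac{\Theta_m(z)}{\Theta_m(z\e^{\ii\alpha})}=K_L(-\alpha),
\]
where
\[
K_L(\alpha)=\exp\big\{-L(z-\kappa)(1-\cos\alpha)+\ii L(z+\kappa)(\alpha-\sin\alpha)\big\}.
\]
Let $H$ be continuous and let $r\ge0$ be an integer. The substitution $\alpha=t/\sqrt L$ and dominated convergence yield
\begin{equation}\label{laplace}
\begin{gathered}
L^{(r+1)/2}\int_{-\pi}^{\pi}\alpha^rH(\alpha)K_L(\pm\alpha)\,d\alpha\to H(0)\mu_r,\qquad
\mu_r=\int_\R t^r\e^{-(z-\kappa)t^2/2}dt,\\
\int_{-\pi}^\pi|\alpha|^r|K_L(\alpha)|\,d\alpha=O(L^{-(r+1)/2}).
\end{gathered}
\end{equation}
In Step 3 we choose $\kappa$ and $c$ so that, along a subsequence,
\begin{equation}\label{Glim}
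\Gamma_m\to\Gamma_\infty\ \text{ uniformly on }|y|=z,\qquad \Gamma_\infty(z)\ne0 .
\end{equation}
Granting this, \eqref{laplace} shows that $\sqrt L\,\Theta_m(z)\,\omega_m$ converges pointwise to a nonzero real multiple of $e_z$. By \eqref{pos}, the function $\psi=We_z=w_n(z)e_z$ does not take both signs on $\Z\times\R^2$.

Suppose that $\psi(n)$ vanishes at some $(u,v)$. Its two first derivatives vanish there too, so $\psi(n\pm1)=0$ by Lemma \ref{lax}. By induction, $\psi$ vanishes at $(u,v)$ for every $n$. The sequence $z^n$ then lies in the kernel of $W$, which is spanned by the sequences $f_i(\cdot,u,v)$. This contradicts the decay in case (a), and $\chi(z)\neq0$ in case (b). Thus $w_n(z)$ has one strict sign. By \eqref{w}, the Casoratian of $(z-E)\F$ is $w_n(z)\tau_n$, and it satisfies \eqref{ns}.

\medskip\noindent\emph{Step 3: proof of \eqref{Glim}.}
In case (a), take $c=0$ and choose $\kappa\in(-1,-\theta)$ at which the Wronskian of the symbols is nonzero. The symbols have a basis $S_i=(k-\kappa)^i+O((k-\kappa)^N)$, $0\le i<N$. Integrating over $|k|=|\kappa|$ and using \eqref{laplace}, we obtain
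\[
L^{(i+j+1)/2}\,\frac{\langle S_i\Theta_m(k-\kappa)^j\rangle}{\Theta_m(\kappa)}\to\frac{(\ii\kappa)^{i+j}\mu_{i+j}}{2\pi},\qquad 0\le i,j<N .
\]
The limit matrix is invertible, because $(\mu_{i+j})$ is positive definite.

The symbol $S$ of the element $f$ of Step 1 is determined by $\langle S\Theta_m(k-\kappa)^j\rangle=\delta_{j,N-1}$ for $0\le j<N$. Hence $\Theta_m(\kappa)S=\sum_i\gamma_iS_i$ with $\gamma_i=O(L^{(i+N)/2})$. By \eqref{laplace}, the mean of $|S\Theta_m(k-\kappa)^N|$ over $|k|=|\kappa|$ is $O(L^{-1/2})$. Expanding $1/(y-k)$ about $k=\kappa$ gives
\[
\Gamma_m(y)=\Big\langle\frac{yS\Theta_m}{y-k}\Big\rangle
=\frac{y}{(y-\kappa)^N}\Big(1+\Big\langle\frac{S\Theta_m(k-\kappa)^N}{y-k}\Big\rangle\Big),
\]
where the brackets are means over $|k|=|\kappa|$. So \eqref{Glim} holds with $\Gamma_\infty=y/(y-\kappa)^N$.

In case (b), take any $\kappa\in(-z,0)$. The translates of $\F$ by $(m,-L,Lz\kappa)$ lie in the compact Grassmannian of $N$-planes in $\U$. A subsequence converges to some $\F_\infty$. At $n=v=0$, the Casoratians of $\F_\infty$ and $(z-E)^{-1}\F_\infty\subset\U$ are Wronskians in $u$ of independent entire functions. Choose $c$ so that neither vanishes at $u=c$.

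The translated elements $f$ of Step 1 then converge to the element $f_\infty\in\F_\infty$ with $f_\infty(j,c,0)=\delta_{j,N-1}$ for $0\le j<N$. Since $z$ exceeds the spectral radius of $E$ on $\U$, the $\Gamma_m$ converge uniformly on $|y|=z$. Moreover $\Gamma_\infty(z)=z\tilde f(0,c,0)$, where $\tilde f=(z-E)^{-1}f_\infty$. If this number were zero, $\tilde f(j,c,0)$ would vanish for all $0\le j<N$, contrary to the choice of $c$.
\end{pf}

We treat spaces of finite type first. Call $\F$ \emph{reduced} if its complexification contains no $e_p$. The identity
\[
\Cas(e_p,f_2,\dots,f_N)=e_p\Cas\big((E-p)f_2,\dots,(E-p)f_N\big)
\]
removes a real $e_p$, or a pair $e_p,e_{\bar p}$ when used twice, without affecting \eqref{V} or \eqref{ns}. Repeating this, we reach either $V_n=0$ or a reduced space of positive order.

Call $\F$ a \emph{line-soliton space} if it has a basis $f_i=\sum_jc_{ij}e_{p_j}$, with real nonzero $p_1<\dots<p_M$, such that $(c_{ij})=\operatorname{diag}(C_-,C_+)$. Here $C_-$ and $C_+$ correspond to the negative and the positive $p_j$, and each has full row rank and nonnegative maximal minors. Either block may be absent.

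\begin{theorem}\label{finite}
A reduced space of finite type is nonsingular if and only if it is a line-soliton space.
\end{theorem}

\begin{pf}
For $f_i=\sum_jc_{ij}e_{p_j}$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
T[g]=\sum_{|I|=N}\Delta_I\prod_{i<j\in I}(p_j-p_i)\prod_{j\in I}g(p_j)\e^{p_ju+v/p_j},
\end{equation}
where the $\Delta_I$ are the maximal minors of $(c_{ij})$. For a line-soliton space, $\tau_n$ thus has the strict sign $(-1)^{nN_-}$, where $N_-=\operatorname{rank}C_-$. This proves sufficiency.

Now let $\F$ be reduced and nonsingular, and take $\chi$ of minimal degree $M$. Then $N<M$. On the algebra $\A=\R[k]/(\chi)$, let $(a,b)$ be the coefficient of $k^{M-1}$ in the remainder of $ab$ modulo $\chi$. This form is nondegenerate. The formula $f=(S,k^n\e^{uk+v/k})$ identifies $f\in\U$ with $S\in\A$, and $E$ with multiplication by $k$. Thus $D(g)$ is defined for all $g\in\A$, and $\tau_n=D(k^n\e^{uk+v/k})$.

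The orthogonal complement of the polynomials of degree $<N$ consists of those of degree $<M-N$. Jacobi's identity for complementary minors, applied to multiplication by an invertible $g$, therefore gives
\[
D(g)=C\det(g)\,D^\perp(g^{-1}),
\]
where $D^\perp$ belongs to $\F^\perp$ and $C\ne0$ is constant. So a subspace is nonsingular exactly when its orthogonal complement is.

Apply Lemma \ref{key} to $\F$ and to $\F^\perp$. Since $((z-k)\F^\perp)^\perp=(z-k)^{-1}\F$, multiplication by $(z-k)^{\pm1}$ preserves nonsingularity for large $z$. The products $\prod_{j=1}^M(z_j-k)$ with large distinct $z_j$ fill an open subset of $\A$. The group they generate thus contains the identity component $\G$ of the group of units. Hence
\begin{equation}\label{orbit}
g\F\ \text{ is nonsingular for every }g\in\G .
\end{equation}
Explicitly, $g\in\G$ means that $g$ is positive at the real zeros of $\chi$ and nonzero at the others.

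Suppose that $\chi$ has a zero $p$ which is multiple or nonreal. Put $\nu=\chi/(k-p)$. The operator $\nu(E)$ has rank one on $\U\otimes\C$, with image $\C e_p$. By minimality of $\chi$, it does not annihilate $\F$. Set
\[
g_c=1+c\nu\quad(p\in\R,\ c\in\R),\qquad g_c=1+c\nu+\bar c\,\chi/(k-\bar p)\quad(p\notin\R,\ c\in\C).
\]
Then $g_c\in\G$, except when $p$ is simple and $c=c_0=-1/\nu(p)$. For $g\in\G$, the formula for the determinant of a perturbation of rank one or two gives
\[
\frac{D(gg_c)}{D(g)}=1+c\alpha\qquad\text{or}\qquad\frac{D(gg_c)}{D(g)}=|1+c\alpha|^2-|c\beta|^2,
\]
respectively, where $\alpha$ and $\beta$ depend continuously on $g$. By \eqref{orbit}, this ratio is positive whenever $g_c\in\G$. In the first case $\alpha=0$. In the second case $\beta=0$, and either $\alpha=0$, or $p$ is simple and $\alpha=-1/c_0$. Since $\G$ is connected, the ratio does not depend on $g$.

For $g_c\in\G$, the polynomials $D(gg_c)$ and $D(g)$ in $g\in\A$ are therefore proportional. By \eqref{w}, the spaces $g_c\F$ and $\F$ have the same operator $W$ at $u=v=0$, so they coincide. Varying $c$, we see that $\nu(E)$ preserves $\F\otimes\C$. Hence $e_p\in\F\otimes\C$, a contradiction.

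All zeros of $\chi$ are thus real and simple, and \eqref{CB} applies. By \eqref{orbit}, each of $D(g)$ and $D(kg)$ has constant sign on $\G$. Let $g(p_j)=\lambda$ for $j\in I$ and $g(p_j)=1$ otherwise, and let $\lambda\to\infty$. We find that the nonzero $\Delta_I$ have one sign, and so do the nonzero $\Delta_I\prod_{j\in I}p_j$.

The number of negative $p_j$ in a column basis $I$ therefore has constant parity. Any two bases are joined by exchanges of single columns, so this number is constant. The ranks of the negative and the positive columns then add up to $N$, and row operations give the required block form.
\end{pf}

In particular, every complexiton, positon, negaton or rational Casoratian whose reduced space has a nonreal or repeated exponent is singular.

We turn to spaces of decaying type. Let $\RR$ be the set of nonzero real Laurent polynomials without nonreal zeros. A \emph{relation} of $\F$ at $(u,v)$ is a nonzero real Laurent polynomial $q=\sum_nq_nk^n$ such that
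\[
\sum_nq_nf(n,u,v)=0\qquad\text{for all }f\in\F .
\]
Call $\F$ \emph{nondegenerate} if there are no nonzero $f\in\F$ and $(u,v)\in\R^2$ for which $f(\cdot,u,v)$ vanishes on a half-line of integers. For symbols holomorphic in $\C\setminus\{0\}$, this says that $S\e^{uk+v/k}$ has essential singularities at $0$ and $\infty$ whenever $S\ne0$ and $u,v\in\R$. Zeros are always counted with multiplicity.

\begin{theorem}\label{main}
For a space $\F$ of decaying type and order $N$, the following are equivalent:
\begin{itemize}
\item[(i)] $\F$ is nonsingular;
\item[(ii)] $\F$ is nondegenerate, and every relation at $(0,0)$ has at least $N$ nonreal zeros;
\item[(iii)] $\F$ is nondegenerate, and $D$ does not take both signs on $\RR$.
\end{itemize}
If these conditions hold, then $N$ is even and $\tau_n$ has one strict sign on $\Z\times\R^2$.
\end{theorem}

\begin{pf}
(i)$\Rightarrow$(ii). No nonzero element of $\F$ vanishes at $N$ consecutive sites, so $\F$ is nondegenerate. Repeated use of Lemma \ref{key} shows that $g(E)\F$ is nonsingular for every $g\in\RR$. In particular $D(g)\neq0$. A relation with fewer than $N$ nonreal zeros would factor as $gq_1$, with $g\in\RR$ and $q_1$ a polynomial of degree $<N$. The coefficients of $q_1$ would give a dependence among the columns of $D(g)$, which is impossible.

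(ii)$\Rightarrow$(iii). If $D(g)=0$ for some $g\in\RR$, a dependence among its columns gives a relation $gq_1$ with $\deg q_1<N$. So $D$ has no zero on $\RR$. Any two elements of $\RR$ can be written as
\[
Ck^l\prod_{j=1}^r(k\cos\alpha_j+\sin\alpha_j),\qquad C>0,
\]
with the same $l$ and $r$. They are thus joined by a path in $\RR$ with bounded exponents, and $D$ has constant sign. Since $D(-1)=(-1)^ND(1)$, the order $N$ is even.

(iii)$\Rightarrow$(i). We may assume $D\ge0$ on $\RR$. The function $\e^{uk+v/k}$ is the limit of $(1+uk/r)^r(1+v/(rk))^r\in\RR$. By \eqref{symbol}, it follows that
\begin{equation}\label{weak}
T[g](u,v)\ge0\qquad(g\in\RR,\ u,v\in\R).
\end{equation}
Apply \eqref{laxu} at $n=0$ to the space $g(E)\F$ and the function $e_z$. With \eqref{w}, this gives the B\"acklund identity (compare \cite{OKMS})
\begin{equation}\label{bt}
\frac{\partial}{\partial u}\Big(\e^{zu}\frac{T[(k-z)g]}{T[kg]}\Big)=z\,\e^{zu}\,\frac{T[g]\,T[k(k-z)g]}{T[kg]^2}
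\end{equation}
wherever $T[g]T[kg]\ne0$. For $z=0$ the identity is trivial.

Fix $v$, $z\in\R$ and $g\in\RR$, and suppose that $T[g]T[kg]$ is not identically zero in $u$. The function differentiated in \eqref{bt} is meromorphic in $u$. By \eqref{weak}, it is nonnegative on the real axis and its derivative does not take both signs. It therefore has no real pole. So, for real $u_1$,
\begin{equation}\label{prop}
T[kg](u_1,v)=0\quad\Longrightarrow\quad T[(k-z)g](u_1,v)=0 .
\end{equation}

Assume now that $\tau_d(u_1,v)=0$. Each $\tau_n(\cdot,v)$ is the Wronskian of the entire functions $f_i(n,\cdot,v)$. These are independent by nondegeneracy, so $\tau_{d-1}\tau_d\not\equiv0$ in $u$. Fix $r$ and put
\[
g_j=k^{d-j}\prod_{i=1}^j(k-z_i),\qquad0\le j\le r .
\]
For small real $z_1,\dots,z_r$, continuity shows that no $T[g_j/k]\,T[g_j]$ vanishes identically in $u$. Applying \eqref{prop} successively with $g=g_j/k$, we get $T[g_r](u_1,v)=0$. This is a polynomial identity in the $z_i$, so it holds for all their values.

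Take $z_i=-t/r$ and let $r\to\infty$. Then $g_r\to k^d\e^{t/k}$, and hence $\tau_d(u_1,v+t)=0$ for all $t$. Up to sign, $\tau_d(u_1,\cdot)$ is the Wronskian of the entire functions $f_i(d+N-1,u_1,\cdot)$. So some nonzero $f\in\F$ has $f(d+N-1,u_1,\cdot)\equiv0$. Differentiating in $v$ gives $f(n,u_1,v)=0$ for all $n\le d+N-1$, which contradicts nondegeneracy. Thus $\tau_n>0$ everywhere.
\end{pf}

The two theorems describe different waves. For a line-soliton space, \eqref{CB} shows that $|\tau_n|$ is log-convex in $n$, so $V_n\ge0$. For a nonsingular space of decaying type, $\tau_n\to0$ as $n\to\pm\infty$, so at every $(x,s)$ some $V_n$ is negative. Such a solution is not a pointwise limit of nonsingular solutions of finite type.

\section{Nonsingular Casoratian solutions}

Condition (iii) of Theorem \ref{main} is convenient for constructions, since its sign requirement survives limits. We identify a space of decaying type with its space of symbols. Two classical facts about real polynomials will be used \cite{RS,CC}.
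\begin{itemize}
\item \emph{De Gua's rule.} If $2m$ consecutive coefficients vanish between two nonzero coefficients, there are at least $2m$ nonreal zeros.
\item \emph{Laguerre's theorem.} The polynomial $\sum c_jy^j/j!$ has no more nonreal zeros than $\sum c_jy^j$.
\end{itemize}

Let $N$ be even and $d\ge N-1$. Call a subspace $U$ of codimension $N$ in the real polynomials of degree $\le d$ \emph{admissible} if each of its nonzero members has at least $N$ nonreal zeros. In other words, $U$ is a Chebyshev system on the real projective line. The multiples of a fixed polynomial of degree $N$ without real zeros form an example. Admissibility is an open condition, so these spaces depend on $N(d+1-N)$ parameters. Define the $N$-dimensional real space
\[
\Sp_U=\Big\{\sum_{j=0}^d\binom dj\sigma_jk^j:\ \sum_{j=0}^d\sigma_jc_j=0\ \text{ for all }\sum_{j=0}^dc_jy^j\in U\Big\}.
\]

\begin{theorem}\label{dense}
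For every admissible $U$, every $l\in\Z$ and every $\eta>0$, the symbols
\begin{equation}\label{cheb}
k^l\e^{-\eta(k^2+k^{-2})}\,\Sp_U
\end{equation}
give a nonsingular Casoratian of order $N$. Every nonsingular Casoratian of decaying type is a limit of Casoratians of this form and of the same order, locally uniformly on $\Z\times\R^2$.
\end{theorem}

\begin{pf}
Consider the map $\sum_jc_jy^j\mapsto\sum_{j\ge0}c_jy^j/j!$ on real Laurent polynomials. It amounts to multiplying by a high power $y^r$, applying Laguerre's operation, and differentiating $r$ times. By Rolle's theorem it does not increase the number of nonreal zeros, unless the result is zero.

Let $q$ be a relation of $\Sp_U$ at $(0,0)$. This means that
\[
\tilde q(y)=\sum_{j=0}^d\binom djq_{-j}y^j\in U .
\]
Up to the factor $d!$, we obtain $\tilde q$ from $q(1/y)$ by applying the above map twice, each time followed by the reversal $P(y)\mapsto y^dP(1/y)$. So if $\tilde q\neq0$, then $q$ has at least $N$ nonreal zeros. If $\tilde q=0$, then $d+1\ge N$ consecutive coefficients of $q$ vanish. De Gua's rule gives the same conclusion, provided that $q$ contains an exponent above $0$ and one below $-d$.

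Consequently, the determinant $D(g)$ of $\Sp_U$ is nonzero whenever $g\in\RR$ has highest exponent $\ge d+N$ and lowest exponent $\le-d-N$. Given $g_0,g_1\in\RR$, join them by a path in $\RR$ with bounded exponents. Multiply the path by $(1+tk)^r(1+t/k)^r$, with $r$ large and $t>0$. Then $D$ has no zero on the new path, and letting $t\to0$ gives $D(g_0)D(g_1)\ge0$.

The factor $k^l\e^{-\eta(k^2+k^{-2})}$ is the limit of $k^l(1-\eta k^2/r)^r(1-\eta k^{-2}/r)^r\in\RR$. Hence \eqref{cheb} also satisfies the sign condition in (iii). The same factor makes \eqref{cheb} nondegenerate, and Theorem \ref{main} applies.

Conversely, let $\Sp$ be a nonsingular space of symbols $S=\sum_j\hat S_jk^j$. For $d=2r\ge N$, let $U$ consist of the polynomials $P$ of degree $\le d$ with $\langle Sk^rP(1/k)\rangle=0$ for all $S\in\Sp$. It has codimension $N$ because $\tau_n(0,0)\ne0$, and it is admissible by (ii). The space $\Sp_U$ consists of the Jensen-type polynomials
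\begin{equation}\label{jensen}
\mathcal J_rS(k)=\sum_{j=0}^{2r}\binom{2r}j\hat S_{j-r}k^j,\qquad S\in\Sp .
\end{equation}
For fixed $j$, the ratio $\binom{2r}{r+j}/\binom{2r}r$ is at most $1$ and tends to $1$. So $\binom{2r}r^{-1}k^{-r}\mathcal J_rS\to S$ locally uniformly in the annulus. Take $l=-r$ and $\eta=1/r$, and use \eqref{symbol}.
\end{pf}

At order two all the solutions can be written down, and each of the resulting formulas leads to higher orders under a mild condition. Let $\PP$ be the P\'olya class of entire functions
\[
H(k)=\e^{-\alpha k^2+\beta k}\prod_j(1-\xi_jk)\,\e^{k\Re\xi_j},
\]
where $\alpha\ge0$, $\Im\beta\le0$, $\Im\xi_j\ge0$ and $\sum_j(|\xi_j|^2+\Im\xi_j)<\infty$. We use the Lindwart--P\'olya theorem \cite[Ch.~VIII]{Levin}: every $H\in\PP$ is a locally uniform limit in $\C$ of polynomials $\prod(1-\xi_jk)$ with $\Im\xi_j\ge0$, and every uniform limit of such polynomials near $0$ extends to a member of $\PP$.

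Let $\PP_0$ consist of the members of $\PP$ that are not a polynomial times $\e^{\beta k}$ with real $\beta$. Write $h^*(k)=\overline{h(\bar k)}$.

\begin{theorem}\label{polya}
Let
\begin{equation}\label{h}
h(k)=Ck^lH_1(k)H_2(-1/k),\qquad C\in\C\setminus\{0\},\quad l\in\Z,\quad H_1,H_2\in\PP_0 ,
\end{equation}
and put $F_n=\langle hk^n\e^{uk+v/k}\rangle$. If $m\ge1$ and $h^*/h$ is not a rational function of degree less than $m$, then
\begin{equation}\label{tau2m}
\tau_n=\Cas\big(\Re F_n,\Im F_n,\dots,\Re F_{n+m-1},\Im F_{n+m-1}\big)
\end{equation}
is nonsingular. Up to sign, every nonsingular Casoratian of decaying type and order two has this form with $m=1$.
\end{theorem}

\begin{pf}
The symbols of \eqref{tau2m} are $S=Ph+P^*h^*$, where $P$ is a complex polynomial of degree $<m$. By hypothesis, $S\ne0$ when $P\ne0$. We check condition (iii) of Theorem \ref{main}.

Let $\Delta(h)$ be the value of \eqref{tau2m} at $n=u=v=0$, so that $D(g)=\Delta(gh)$ for $g\in\RR$. For $2m\le r<d$, let $\HH_{r,d}$ be the set of functions $k^{-r}H$, where $H$ is a polynomial of degree $d$ with all zeros in the open lower half-plane.

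Suppose that $\Delta(k^{-r}H)=0$. Then, for some $P\neq0$ of degree $p<m$, the real polynomial $R=PH+P^*H^*$ has zero coefficients at the exponents $r-2m+1,\dots,r$. Write $P=P_0P_1$, where $P_0$ is monic and contains the real zeros of $P$. The argument of $P_1H$ changes by at least $(d-\deg P_1)\pi$ along $\R$. So $\Re(P_1H)$ has at least $d-\deg P_1-1$ sign changes, and $R$ has at least $d-p-1$.

These sign changes survive a small perturbation that makes the coefficients of $1$ and $k^{d+p}$ in $R$ nonzero. But de Gua's rule allows the perturbed polynomial at most $d+p-2m\le d-p-2$ real zeros. Thus $\Delta$ has no zero on the connected set $\HH_{r,d}$.

Multiplication by factors $1-\ii tk$ and $1+\ii t/k$, with $t\downarrow0$, shows that any two sets $\HH_{r,d}$ lie in the closure of a third. So $\Delta$ has the same sign on all of them. Every $gh$ with $g\in\RR$ is a limit of their elements, and the sign condition follows.

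For nondegeneracy, it suffices by the symmetry $k\mapsto-1/k$ to show that $S\e^{uk}$ is not meromorphic at $\infty$ for $S\ne0$ and real $u$. Let $\beta$ and $\xi_j$ be the parameters of $H_1$. On the real axis,
\[
-\Im\frac{h'}h\ge-\Im\beta+\sum_j\frac{\Im\xi_j}{|1-\xi_jk|^2}.
\]
If $\Im\beta<0$, or if infinitely many $\xi_j$ are nonreal, the right-hand side has infinite integral over $|k|>1$. Then $S=2\Re(Ph)$ has real zeros of arbitrarily large modulus, which proves the claim. Otherwise $H_1$ is a polynomial times a real entire function $H_0$, and $S/H_0$ is meromorphic at $\infty$. Since $H_1\in\PP_0$, the function $H_0\e^{uk}$ is transcendental, and the claim follows again.

For the converse, let $S_1,S_2$ span a nonsingular space, and put $h=S_1+\ii S_2$. By (ii), the function
\[
\Omega(\alpha_1,\dots,\alpha_{2r})=\Big\langle hk^{-r}\prod_{j=1}^{2r}(k\cos\alpha_j+\sin\alpha_j)\Big\rangle
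\]
has no zero on $\R^{2r}$, so it has a continuous argument. In each variable it traces an ellipse centered at $0$. Its argument thus changes by $\pm\pi$ when one variable increases by $\pi$. By continuity and symmetry, the sign is always the same.

On the diagonal, $\Omega=(\cos\alpha)^{2r}\mathcal J_rh(\tan\alpha)$, with $\mathcal J_r$ as in \eqref{jensen}. The argument of $\mathcal J_rh$ therefore changes by $\pm2r\pi$ along $\R$, and its $2r$ zeros lie in one open half-plane. Passing to a subsequence, and replacing $h$ by $h^*$ if necessary, we may take this to be the lower one.

The functions $h_r=\binom{2r}r^{-1}k^{-r}\mathcal J_rh$ converge to $h$ in the annulus. Choose a circle there, centered at $0$, on which $h$ has no zero, and let $l$ be the winding number of $h$ on it. For large $r$, separating the zeros outside and inside the circle gives
\[
h_r=C_rk^lH_{1,r}(k)H_{2,r}(-1/k),
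\]
where $H_{1,r}$ and $H_{2,r}$ have the form $\prod(1-\xi_jk)$ with $\Im\xi_j>0$. The logarithms of the last two factors are the positive and negative parts of the Laurent series of $\ln(k^{-l}h_r)$. Hence $H_{1,r}$ and $H_{2,r}$ converge uniformly near $0$, and \eqref{h} holds with $H_1,H_2\in\PP$. Nondegeneracy forces $H_1,H_2\in\PP_0$. Finally, $h^*/h$ is nonconstant because $S_1$ and $S_2$ are independent.
\end{pf}

As an example, take $\varepsilon=\delta=1$ and $h=\e^{-\ii a(k-1/k)}$ with $a>0$. Then
\begin{equation}\label{bessel}
F_n=\sum_{j\ge\max(0,-n)}\frac{X^jY^{n+j}}{j!\,(n+j)!},\qquad X=x-\ii a,\quad Y=-s+\ii a ,
\end{equation}
and \eqref{tau2m} is nonsingular for every $m$. These entries are Bessel functions with a complex shift of the time $x+s$. At order two the wave is a depression that decays in all directions of the spatial plane $(n,x-s)$.

\begin{proposition}\label{decay}
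Take \eqref{bessel} with $m=1$, and put $\rho=|n|+|x-s|$. If $x+s$ stays in a bounded interval, there are constants $c,C>0$ such that $-C/\rho\le V_n\le-c/\rho$ for all large $\rho$.
\end{proposition}

\begin{pf}
Since $F_{-n}(X,Y)=F_n(Y,X)$, we have $\tau_{-n-1}(u,v)=\tau_n(v,u)$. So let $n\ge0$. Let $2\sqrt{\lambda_j}$ be the $j$th positive zero of the Bessel function $J_n$. It lies between $\max\{n,(j-\frac14)\pi\}$ and $(n+j)\pi$, and \cite[Ch.~XV]{Watson}
\[
F_n=\frac{Y^n}{n!}\prod_{j\ge1}\Big(1+\frac{XY}{\lambda_j}\Big).
\]
Since $F_{n+1}=\partial_XF_n$, we obtain
\[
\tau_n=\Im(\overline{F_n}F_{n+1})=a|F_n|^2\sum_{j\ge1}\sigma_j,\qquad \sigma_j=\frac{|Y|^2+\lambda_j}{|XY+\lambda_j|^2}.
\]
For bounded $x+s$ we have $X,Y=O(\rho)$ and $XY=\frac14(x-s)^2+O(1)$. The quantities $\lambda_j+\frac14(x-s)^2$ and $\lambda_j+|Y|^2$ are both comparable to $\rho^2+j^2$. So, uniformly in $j$, the first derivatives of $\ln\sigma_j$ are $O(\rho^{-1})$ and its mixed derivative is $O(\rho^{-2})$. It follows that $\partial_s\partial_x\ln\sum_j\sigma_j=O(\rho^{-2})$, and
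\[
V_n=-2\Re\sum_{j\ge1}\frac{\lambda_j}{(XY+\lambda_j)^2}+O(\rho^{-2}).
\]
The real part of the sum is comparable to $\sum_j(n+j)^2/(\rho^2+j^2)^2$, and hence to $1/\rho$.
\end{pf}

Finally, counting the zeros of relations shows that the two kinds of waves can always be superposed.

\begin{theorem}\label{super}
If $\F_0$ is nonsingular of decaying type and $\F_1$ is a line-soliton space, then $\F_0\oplus\F_1$ is nonsingular.
\end{theorem}

\begin{pf}
Let $N_0$ be the order of $\F_0$, let $N_\pm=\operatorname{rank}C_\pm$, and put $N=N_0+N_++N_-$. Let $q$ be a relation of the sum at a point $(u,v)$. By Theorem \ref{main}, with the origin moved to this point, $q$ has at least $N_0$ nonreal zeros.

Suppose that $q$ has fewer than $N_+$ positive zeros. Then $q=gq_1$, where $\deg q_1<N_+$ and $g>0$ on $(0,\infty)$. The determinant $T[g]$ of the block $C_+$ would vanish at $(u,v)$, contrary to \eqref{CB}. In the same way, $q$ has at least $N_-$ negative zeros.

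So every relation has at least $N$ zeros in $\C\setminus\{0\}$. A zero of $\tau_n$ would give a relation $k^nq_1$ with $\deg q_1<N$, and hence $\tau_n$ never vanishes. Now $k^nw_n(k)$ is a relation, so $w_n$ has exactly $N_0$ nonreal, $N_+$ positive and $N_-$ negative zeros. By \eqref{w}, their product is $\tau_{n+1}/\tau_n$. This ratio has the constant sign $(-1)^{N_-}$, which gives \eqref{ns}.
\end{pf}

\section{Concluding remarks}

Theorems \ref{finite} and \ref{main} determine when the formulation \eqref{ma} yields a real nonsingular solution of \eqref{toda}, for entries of finite type and of decaying type. The first class gives only line solitons. The second gives the solutions of Theorems \ref{dense} and \ref{polya}, and Theorem \ref{super} combines these with arbitrary line solitons. By Lemma \ref{gauge}, the matrices $A(x)$ and $B(s)$ produce no further fields $V_n$. That lemma does not require $A$ or $B$ to commute with its own integral, a restriction whose removal was asked for in \cite{Ma}.

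Two questions are left open. The first is to find a criterion outside the two classes. For entries that are sums of an exponential polynomial and a decaying term, Theorem \ref{super} is only a sufficient condition. The second is to determine which solutions of decaying type have a field $V_n$ that itself decays in space. We have proved this only for the Bessel solution of order two.

\begin{thebibliography}{99}\small

\bibitem{FN} N.~C. Freeman and J.~J.~C. Nimmo, Phys. Lett. A {\bf 95} (1983) 1.

\bibitem{HOS} R. Hirota, Y. Ohta and J. Satsuma, J. Phys. Soc. Jpn. {\bf 57} (1988) 1901.

\bibitem{MM} W.-X. Ma and K. Maruno, Complexiton solutions of the Toda lattice equation, Physica A {\bf 343} (2004) 219.

\bibitem{KW} Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, Adv. Math. {\bf 244} (2013) 979.

\bibitem{MB} K. Maruno and G. Biondini, Resonance and web structure in discrete soliton systems, J. Phys. A {\bf 37} (2004) 11819.

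\bibitem{BW} G. Biondini and D. Wang, On the soliton solutions of the two-dimensional Toda lattice, J. Phys. A {\bf 43} (2010) 434007.

\bibitem{NHPR} R. Navarro Betancourt, M.~A. Hahn, V. Posch and V. Reda, Combinatorial geometry of the 2D Toda lattice and Davey Stewartson equation, arXiv:2607.20109.

\bibitem{Nak} A. Nakamura, Exact Bessel type solution of the two-dimensional Toda lattice equation, J. Phys. Soc. Jpn. {\bf 52} (1983) 380.

\bibitem{Lump} Higher-order lump patterns and special polynomials associated with Painlev\'e equations in the hyperbolic Toda lattice and its variant, arXiv:2612.44567.

\bibitem{Ma} W.-X. Ma, An application of the Casoratian technique to the 2D Toda lattice equation, arXiv:0804.0631.

\bibitem{MS} V.~B. Matveev and M.~A. Salle, {\it Darboux Transformations and Solitons}, Springer, 1991.

\bibitem{OKMS} Y. Ohta, K. Kajiwara, J. Matsukidaira and J. Satsuma, Casorati determinant solution for the relativistic Toda lattice equation, J. Math. Phys. {\bf 34} (1993) 5190.

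\bibitem{Martin} R.~S. Martin, Minimal positive harmonic functions, Trans. Amer. Math. Soc. {\bf 49} (1941) 137.

\bibitem{RS} Q.~I. Rahman and G. Schmeisser, {\it Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{CC} T. Craven and G. Csordas, Complex zero decreasing sequences, Methods Appl. Anal. {\bf 2} (1995) 420.

\bibitem{Levin} B.~Ya. Levin, {\it Distribution of Zeros of Entire Functions}, revised ed., Amer. Math. Soc., 1980.

\bibitem{Watson} G.~N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
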